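\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[top=1.1in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness beyond the Ladyzhenskaya--Prodi--Serrin line]{Unconditional weak--strong uniqueness for the Navier--Stokes equations beyond the Ladyzhenskaya--Prodi--Serrin line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convex integration shows that the Ladyzhenskaya--Prodi--Serrin condition is sharp at the endpoint $(2,\infty)$ in a strong sense: just beyond it, every solution is non-unique. We prove that in $\R^3$ this is false at every point of the critical line other than its two endpoints. For $3<q<\infty$ and $p=\max\{\frac q{q-3},\frac{2q}{q-2}\}$, every very weak solution in the supercritical space $L^{p,\infty}_tL^{q,\infty}_x$ is a suitable Leray--Hopf solution and satisfies the energy equality. We assume no smallness, no energy bound and no differentiability, and for $q\ne4$ we allow a further logarithmic loss. The result contains the weak-type endpoint of Lions' $L^4_tL^4_x$ criterion. In the plane it gives uniqueness, for all data of finite energy, in classes that are logarithmically supercritical. For solutions bounded in $B^{-1}_{\infty,\infty}$ the exponent $p$ can be lowered strictly. The proof plays the energy flux against the dissipation on long windows of frequencies.
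\end{abstract}
\maketitle

\section{Introduction}
We study the incompressible Navier--Stokes equations
\begin{equation}\label{NS}\tag{NS}
\left\{\begin{aligned}
&\partial_tu-\Delta u+\Div(u\otimes u)+\nabla P=0,\\
&\Div u=0,\qquad u|_{t=0}=u_0,
\end{aligned}\right.
\qquad (t,x)\in[0,T]\times\R^n,
\end{equation}
for a velocity $u$ and a pressure $P$, with $T<\infty$. Our main interest is $n=3$. The case $n=2$ is treated at the same time.

Leray \cite{Ler} and Hopf \cite{Hop} constructed, for each divergence-free $u_0\in L^2$, a solution in the energy class $L^\infty_tL^2_x\cap L^2_tH^1_x$ that obeys the energy inequality. In the plane there is only one solution in the energy class \cite{LP}. In three dimensions, the theorems of Prodi \cite{Pro}, Serrin \cite{Ser} and Ladyzhenskaya \cite{Lad} say that a Leray--Hopf solution with
\begin{equation}\label{LPS}
u\in L^p(0,T;L^q(\R^n)),\qquad \frac2p+\frac nq\le1,\quad q>n,
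\end{equation}
is regular, and that no other Leray--Hopf solution has the same datum. Fabes, Jones and Rivi\`ere \cite{FJR} showed that \eqref{LPS} is also a uniqueness class for the following much weaker notion of solution; see \cite{FLT} for the endpoint space $C_tL^3_x$.

\begin{definition}[Very weak solution]\label{def}
Let $u_0\in L^2(\R^n)$ be divergence free. A field $u\in L^2((0,T)\times\R^n)$ is a very weak solution of \eqref{NS} if $\Div u(t)=0$ for a.e.\ $t$ and
\[
\int_0^T\!\!\int_{\R^n}u\cdot(\partial_t+\Delta)\phi+u\otimes u:\nabla\phi\dd x\dd t=-\int_{\R^n}u_0\cdot\phi(0)\dd x
\]
for every divergence-free Schwartz field $\phi$ on $\R^{1+n}$ that vanishes for $t\ge T$.
\end{definition}

Uniqueness can fail outside \eqref{LPS} in two ways. In the terminology of \cite{CL22}, \emph{weak non-uniqueness} holds in a class if some solution in the class is non-unique, and \emph{strong non-uniqueness} holds if every solution in it is.

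Weak non-uniqueness is now well understood in $\R^3$. After the forced example of Albritton, Bru\'e and Colombo \cite{ABC}, Hou, Wang and Yang \cite{HWY} and Hou, Qin, Song and Zhang \cite{HQSZ} obtained distinct unforced Leray--Hopf solutions that lie in $L^p_tL^q_x$ whenever $q\ge2$ and $\frac2p+\frac3q>1$. Their data are singular.

Strong non-uniqueness comes from convex integration, which was brought to \eqref{NS} by Buckmaster and Vicol \cite{BV}; see also \cite{BCV}. Cheskidov and Luo \cite{CL22} reached $L^p_tL^\infty_x$ for all $p<2$ on the torus. Miao, Nie and Ye \cite{MNY} proved that every solution in these classes is non-unique on $\R^3$. Thus \eqref{LPS} is sharp in the strong sense at $(p,q)=(2,\infty)$. Cheskidov and Luo conjectured that every supercritical space $L^p_tL^q_x$ contains a very weak solution that is not a Leray--Hopf solution. This leads to the question that we address: \emph{at which other points of the critical line can \eqref{LPS} be sharp in the strong sense?}

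The obstruction comes from the energy equality. For solutions already known to be in the energy class, it holds in $L^4_tL^4_x$ by Lions \cite{Lio}, for $\frac2p+\frac2q\le1$, $q\ge4$ by Shinbrot \cite{Shi}, and for $\frac1p+\frac3q\le1$, $3\le q\le4$ (see Taniuchi \cite{Tan}). Galdi \cite{Gal} removed the assumption of finite energy from Lions' theorem, and Berselli and Chiodaroli \cite{BC} did so for Shinbrot's class. These two results answer the question negatively for $4\le q<\infty$. They do not reach the strip $3<q<4$, where $u\otimes u$ is not known to be square integrable.

We treat all exponents $n<q<\infty$, in spaces of weak type. Put
\begin{equation}\label{exponents}
p(q)=\begin{cases}\dfrac{(4-n)q}{q-n},&n<q<4,\\[10pt] \dfrac{2q}{q-2},&4\le q<\infty,\end{cases}
\qquad\qquad
\beta(q)=\begin{cases}p(q)-3,&n<q<4,\\ 0,&q=4,\\ 1,&4<q<\infty.\end{cases}
\end{equation}

\begin{theorem}[Very weak solutions are Leray--Hopf solutions]\label{main}
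Let $n\in\{2,3\}$ and $n<q<\infty$. Let $u$ be a very weak solution of \eqref{NS} such that, for some $A<\infty$ and all $h>0$,
\begin{equation}\label{H}
\big|\{t\in(0,T):\|u(t)\|_{L^{q,\infty}}>h\}\big|\le A\,h^{-p(q)}\log^{\beta(q)}(e+h).
\end{equation}
Then, after a change on a null set of times, $u\in C([0,T];L^2)\cap L^2(0,T;H^1)$, $u(0)=u_0$, and
\begin{equation}\label{EE}
\|u(t)\|_2^2+2\int_s^t\|\nabla u\|_2^2\dd\tau=\|u(s)\|_2^2,\qquad 0\le s\le t\le T.
\end{equation}
Moreover, with $P=(-\Delta)^{-1}\Div\Div(u\otimes u)$, we have in the sense of distributions
\begin{equation}\label{LEE}
(\partial_t-\Delta)\frac{|u|^2}2+|\nabla u|^2+\Div\Big(\Big(\frac{|u|^2}2+P\Big)u\Big)=0.
\end{equation}
\end{theorem}

Condition \eqref{H} holds for every $u\in L^{p(q),\infty}_tL^{q,\infty}_x$, whatever its norm. In particular it holds in $L^p_tL^q_x$ for $p\ge p(q)$.

\begin{corollary}[Uniqueness in supercritical classes]\label{cor}
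Let $n<q<\infty$.
\begin{enumerate}
\item Let $n=3$. If $u_0$ generates a Leray--Hopf solution $U$ in one of the classes \eqref{LPS}, then every very weak solution with datum $u_0$ that satisfies \eqref{H} equals $U$. Consequently, every point of the line $\frac2p+\frac3q=1$ with $3<q<\infty$ has a neighbourhood of exponents in which strong non-uniqueness fails.
\item Let $n=3$. For any $u_0\in L^2$, a very weak solution that satisfies \eqref{H} is locally bounded in $(0,T)\times\R^3$ outside a set of one-dimensional parabolic Hausdorff measure zero.
\item Let $n=2$. For every divergence-free $u_0\in L^2$ there is exactly one very weak solution that satisfies \eqref{H}.
\end{enumerate}
\end{corollary}

For $n=3$ and $3<q\le4$, the exponent $p(q)$ is one half of the one required by \eqref{LPS}. For $n=2$, the pair $(p(q),q)$ lies on the critical line, and \eqref{H} is logarithmically supercritical when $q\ne4$.

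Our second theorem replaces the logarithmic gain by a power for solutions of Type~I. It applies, for instance, to solutions in $L^\infty_tL^{n,\infty}_x$ or $L^\infty_tBMO^{-1}_x$ of any size.

\begin{theorem}[A power gain for Type I solutions]\label{typeI}
Let $n\in\{2,3\}$, $n<q<\infty$ and $M\ge1$. There is $r=r(n,q,M)<p(q)$ such that the conclusions of Theorem~\ref{main} hold for every very weak solution with
\[
u\in L^r(0,T;L^{q,\infty}),\qquad \|u\|_{L^\infty(0,T;B^{-1}_{\infty,\infty})}\le M.
\]
\end{theorem}

\begin{remark}
Cheskidov and Luo \cite{CL20} proved the energy equality in spaces of weak type in time, which include $L^{p(q),\infty}_tL^q_x$ for $q>4$. They assume that the solution is in the energy class and that the time exponent is smaller than the space exponent. Theorem~\ref{main} needs neither assumption. We do not know an earlier proof of the case $L^{4,\infty}_tL^4_x$ in $\R^3$, even for Leray--Hopf solutions. At $q=\infty$ the weak-type statement is false on the torus: Cheskidov, Dai and Palasek \cite{CDP} constructed non-unique solutions in $L^{2,\infty}_tL^\infty_x$ from smooth data.
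\end{remark}

\begin{remark}
We prove only the uniqueness side of the picture. We do not construct non-unique solutions for $p<p(q)$, and we do not claim that the powers $\beta(q)$ are optimal. In $\R^3$ the hypothesis on $u_0$ in Corollary~\ref{cor}(1) cannot be dropped: the solutions of \cite{HWY,HQSZ} satisfy \eqref{H}. So for $p(q)\le p<\frac{2q}{q-3}$, weak non-uniqueness holds and strong non-uniqueness fails.
\end{remark}

We now describe the idea of the proof. A very weak solution can leave the Leray--Hopf class only by drawing energy from infinite frequency. If this energy crosses the frequency $2^j$ at local Reynolds number $R_j$, viscosity removes a fraction of order $1/R_j$ of it. Hence the flux must increase with $j$ by that fraction. On the other hand, under \eqref{H} a flux of size $F$ can only be carried at a Reynolds number $R_j\lesssim jF^{-\eta}$, for some $\eta>0$. Formally, then, $\frac{\dd F}{\dd j}\gtrsim F^{1+\eta}/j$. Since the harmonic series diverges, $F$ would become infinite at a finite frequency, which is absurd.

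The proof makes this rigorous in three steps. First, a bootstrap that uses no cancellation shows that the energy and the dissipation at frequency $2^j$ grow more slowly than any power of $2^j$. Second, we bound the flux of each dyadic block by a \emph{sublinear} power of these quantities. Third, we average the truncated energy balance over windows $m\le k\le(1+\delta)m$. The length of the window absorbs the logarithms, and the sublinear power allows us to iterate from high frequencies to low ones.

The commutator formula and the locality of the flux that we use are due to Constantin, E and Titi \cite{CET} and to Cheskidov, Constantin, Friedlander and Shvydkoy \cite{CCFS}. The local balance is obtained as in Duchon and Robert \cite{DR}. Splitting time according to the size of the norm is an idea from \cite{CL20}. Theorem~\ref{typeI} is a hole-filling argument in frequency, and is analogous to the self-improvement of very we 

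solutions of elliptic and parabolic systems \cite{IS,KL}.

\section{Preliminaries}
We fix the Littlewood--Paley notation, derive the localized equations, and reduce the conclusions of Theorem~\ref{main} to a statement about the flux.

Let $\chi\in C_c^\infty(\R^n)$ be radial and radially non-increasing, with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Set
\[
S_k=\chi(2^{-k}D)\quad(k\ge0),\qquad \Delta_0=S_0,\qquad \Delta_j=S_j-S_{j-1}\quad(j\ge1).
\]
The symbols of the $\Delta_j$ are non-negative. For $j\ge1$ they are supported in $2^{j-1}\le|\xi|\le2^{j+1}$. We use the norm $\|f\|_{B^{-1}_{\infty,\infty}}=\sup_j2^{-j}\|\Delta_jf\|_\infty$.

\medskip\noindent\textbf{Notation.} We write $\|\cdot\|_q$ and $\|\cdot\|_{q,\infty}$ for the norms of $L^q(\R^n)$ and $L^{q,\infty}(\R^n)$, and $\PP$ for the Leray projector. Time norms are taken over $(0,T)$. Constants in $\lesssim$ never depend on a frequency index. In this section they do not depend on the solution either.

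\medskip
We use the following standard facts. The operators $S_j$ and $\Delta_j$ are uniformly bounded on $L^{q,\infty}$ for $1<q<\infty$. H\"older's inequality holds between weak spaces. For $1<r<m\le\infty$,
\begin{equation}\label{bern}
\|\Delta_jf\|_m\lesssim2^{jn(\frac1r-\frac1m)}\|f\|_{r,\infty}.
\end{equation}
Finally, for $2<m<q$,
\begin{equation}\label{interp}
\|f\|_m\lesssim\|f\|_2^\theta\|f\|_{q,\infty}^{1-\theta},\qquad \frac1m=\frac\theta2+\frac{1-\theta}q.
\end{equation}

For a very weak solution $u$, write $u_j=\Delta_ju$ and define
\begin{gather*}
E_j=\|u_j\|_{L^\infty_tL^2_x}^2,\qquad D_j=4^j\|u_j\|_{L^2_{t,x}}^2,\qquad F_j=2^j\|u_j\|_{L^3_{t,x}}^3,\\
\Phi_k=\sum_{j\ge0}2^{-|k-j|/3}F_j\in[0,\infty],\qquad R_k=S_k(u\otimes u)-S_ku\otimes S_ku.
\end{gather*}

\begin{lemma}[Localized equations]\label{loc}
Let $u$ be a very weak solution. Then $S_ku$ has an absolutely continuous representative $[0,T]\to L^2$, which equals $S_ku_0$ at $t=0$. For $0\le s\le t\le T$,
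\begin{equation}\label{balance}
\|S_ku(t)\|_2^2+2\int_s^t\|\nabla S_ku\|_2^2\dd\tau=\|S_ku(s)\|_2^2+2\int_s^t\!\!\int R_k:\nabla S_ku\dd x\dd\tau.
\end{equation}
For $j\ge1$ and $1\le\rho\le2$,
\begin{equation}\label{heat}
(E_j+D_j)^{1/2}\lesssim\|u_0\|_2+2^{j(\frac2\rho-1)}\|\Delta_j(u\otimes u)\|_{L^\rho_tL^2_x}.
\end{equation}
\end{lemma}

\begin{proof}
Since $u\otimes u\in L^1_{t,x}$, Bernstein's inequality gives
\[
g_k:=\Delta S_ku-\PP\Div S_k(u\otimes u)\in L^1_tL^2_x.
\]
Take $\phi=\zeta(t)S_k\psi(x)$ in Definition~\ref{def}, with $\zeta\in C_c^\infty(-\infty,T)$ and $\psi$ a divergence-free Schwartz field. Such $\psi$ are dense among the divergence-free fields of $L^2$. Hence $S_ku(t)=S_ku_0+\int_0^tg_k$ for a.e.\ $t$. Pairing $g_k$ with $S_ku$ and using $\int S_ku\otimes S_ku:\nabla S_ku\dd x=0$ gives \eqref{balance}.

For $j\ge1$, Duhamel's formula and Plancherel's theorem give
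\[
\|u_j(t)\|_2\le e^{-4^{j-1}t}\|u_0\|_2+2^{j+1}\int_0^te^{-4^{j-1}(t-s)}\|\Delta_j(u\otimes u)(s)\|_2\dd s.
\]
Young's inequality in time yields \eqref{heat}.
\end{proof}

In particular $E_j$, $D_j$ and $F_j$ are finite for each $j$. Put
\[
Y_k=1+\|S_ku\|_{L^\infty_tL^2_x}^2+\|\nabla S_ku\|_{L^2_{t,x}}^2.
\]
The symbols of $\Delta_0,\dots,\Delta_k$ are non-negative and add up to that of $S_k$. Therefore $Y_k$ is non-decreasing in $k$, and
\begin{equation}\label{Y}
1+E_k\le Y_k,\qquad \sum_{j=1}^kD_j\le4\|\nabla S_ku\|_{L^2_{t,x}}^2\le4Y_k.
\end{equation}

\begin{lemma}[Locality of the flux, \cite{CET,CCFS}]\label{flux}
Every very weak solution satisfies
\begin{equation}\label{YPhi}
\|R_k:\nabla S_ku\|_{L^1_{t,x}}\lesssim\Phi_k,\qquad Y_k-1\lesssim\|u_0\|_2^2+\Phi_k.
\end{equation}
\end{lemma}

\begin{proof}
Fix a time. Let $K_k$ be the kernel of $S_k$ and $\delta_yu=u(\cdot-y)-u$. Then
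\[
R_k=\int K_k(y)\,\delta_yu\otimes\delta_yu\dd y-(u-S_ku)\otimes(u-S_ku).
\]
Set $\omega_k=\sum_j\min\{1,2^{j-k}\}\|u_j\|_3$. By Bernstein's inequality,
\[
\|\delta_yu\|_3\lesssim(1+2^k|y|)\,\omega_k,\qquad \|u-S_ku\|_3\le\omega_k,\qquad\|\nabla S_ku\|_3\lesssim2^k\omega_k.
\]
So $\|R_k:\nabla S_ku\|_1\lesssim2^k\omega_k^3$. Moreover,
\[
2^{k/3}\omega_k\le\sum_j2^{-|k-j|/3}\,2^{j/3}\|u_j\|_3.
\]
Cube this, use Jensen's inequality and integrate in time to get the first estimate. The second follows from \eqref{balance}.
\end{proof}

\begin{lemma}\label{close}
If a very weak solution has $\liminf_{k\to\infty}\Phi_k=0$, then it satisfies all the conclusions of Theorem~\ref{main}.
\end{lemma}

\begin{proof}
By \eqref{YPhi} and monotonicity, $\sup_kY_k<\infty$. The continuous representatives obey $S_kS_lu(t)=S_ku(t)$ for $l>k$ and all $t$. Hence $S_ku(t)$ converges in $L^2$ for every $t\in[0,T]$, and we take the limit as $u(t)$. This representative is bounded and weakly continuous in $L^2$, has $u(0)=u_0$, and lies in $L^2_tH^1_x$.

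Let $k\to\infty$ in \eqref{balance} along a subsequence on which $\Phi_k\to0$. We obtain \eqref{EE}. Thus $\|u(t)\|_2$ is continuous, and $u\in C([0,T];L^2)$.

The energy class is contained in $L^3_{t,x}$, so $P\in L^{3/2}_{t,x}$. The field $v=S_ku$ solves
\[
\partial_tv-\Delta v+\Div(v\otimes v)+\nabla S_kP=-\Div R_k.
\]
Multiplying by $v$, we find
\[
(\partial_t-\Delta)\frac{|v|^2}2+|\nabla v|^2+\Div\Big(\Big(\frac{|v|^2}2+S_kP\Big)v+R_kv\Big)=R_k:\nabla v.
\]
As $k\to\infty$, we have $v\to u$ in $L^3_{t,x}\cap L^2_tH^1_x$, while $S_kP\to P$ and $R_k\to0$ in $L^{3/2}_{t,x}$. Along the same subsequence the right-hand side tends to zero in $L^1_{t,x}$. This proves \eqref{LEE}.
\end{proof}

\section{Iteration over frequencies}

\subsection{Parameters}
From now on $n\in\{2,3\}$, $n<q<\infty$, $p=p(q)$ and $\beta=\beta(q)$. Unless we say otherwise, constants may depend on $u$, $T$ and the exponents. Define
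\begin{equation}\label{bc}
(b,c)=\Big(\frac{p-3}{p-2},\,0\Big)\ \text{ if }q<4,\qquad
(b,c)=\Big(\frac12,\,\frac{q-4}{2(q-2)}\Big)\ \text{ if }q\ge4.
\end{equation}
Note that $p>4$ when $q<4$. In both cases $b>0$, $c\ge0$, and
\[
\gamma:=b+c<1.
\]

\subsection{The two main estimates}
The first says that a solution near the exponents \eqref{exponents} misses the energy class by an arbitrarily small number of derivatives.

\begin{proposition}\label{almost}
For every $\mu\in(0,1)$ there is $r=r(n,q,\mu)<p$ such that each very weak solution in $L^r_tL^{q,\infty}_x$ satisfies
\[
E_j+D_j\lesssim2^{\mu j},\qquad j\ge0.
\]
\end{proposition}

The second is the sublinear bound on the flux.

\begin{proposition}\label{sublinear}
Let $u$ be a very weak solution that satisfies \eqref{H}. Then
\[
F_j\lesssim Z_j^{\,b}\,(1+E_j)^c,\qquad\text{where}\quad Z_j=(j+1)D_j+2^{-j},\quad j\ge0.
\]
\end{proposition}

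Both are proved in Section~\ref{proofs}. We first deduce the main results from them.

\subsection{Proof of Theorem~\ref{main}}
By \eqref{H}, $u\in L^r_tL^{q,\infty}_x$ for every $r<p$. Propositions~\ref{almost} and \ref{sublinear} therefore give
\begin{equation}\label{subexp}
F_j+Y_j\le C_\mu2^{\mu j}\qquad\text{for every }\mu>0.
\end{equation}
Fix $\delta\in(0,\frac14]$ such that
\begin{equation}\label{delta}
(1+2\delta)\gamma<1.
\end{equation}
For an integer $m\ge1/\delta$, let $\ell=\lfloor\delta m\rfloor\ge\delta m/2$, and let $I_m$ be the set of integers in $[m-\ell,m+2\ell]$.

\smallskip\noindent\emph{Step 1: averaging over a window.} Let $m\le k\le m+\ell$. If $j\notin I_m$, then $|j-k|>\ell$. Using \eqref{subexp} with $\mu=\delta/48$, we get
\[
\sum_{j\notin I_m}2^{-|k-j|/3}F_j\lesssim2^{\mu k}\sum_{i>\ell}2^{-i/6}\lesssim2^{2\mu m-\ell/6}\le2^{-\delta m/24}.
\]
Averaging over $k$ gives
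\[
\min_{m\le k\le m+\ell}\Phi_k\lesssim\frac1\ell\sum_{j\in I_m}F_j+2^{-\delta m/24}.
\]
For $j\in I_m$ we have $j\ge m/2$, $j+1\lesssim\ell$ and $1+E_j\le Y_{m+2\ell}$. Since $I_m$ has $3\ell+1$ elements and $b<1$, Jensen's inequality gives
\[
\frac1\ell\sum_{j\in I_m}Z_j^{\,b}\lesssim\Big(\frac1\ell\sum_{j\in I_m}Z_j\Big)^b\lesssim\Big(2^{-m/2}+\sum_{j\in I_m}D_j\Big)^b.
\]
Here the length of the window has cancelled the factor $j+1$ in $Z_j$. By Proposition~\ref{sublinear},
\begin{equation}\label{window}
\min_{m\le k\le m+\ell}\Phi_k\lesssim\Big(2^{-m/2}+\sum_{j\in I_m}D_j\Big)^bY_{m+2\ell}^{\,c}+2^{-\delta m/24}.
\end{equation}

\smallskip\noindent\emph{Step 2: the energy class.} Apply \eqref{YPhi} at the minimizing index $k$. Use $Y_m\le Y_k$ on the left, and \eqref{window}, \eqref{Y} and $Y_{m+2\ell}\ge1$ on the right. There is $C\ge1$, independent of $m$, such that
\[
Y_m\le C\,Y_{m+2\lfloor\delta m\rfloor}^{\,\gamma}.
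\]
Define $m_0=m$ and $m_{i+1}=m_i+2\lfloor\delta m_i\rfloor$, so that $m_i\le(1+2\delta)^im$. By \eqref{subexp}, $\log Y_{m_i}\le C'm_i$. Iterating $i$ times,
\[
\log Y_m\le\frac{\log C}{1-\gamma}+\gamma^i\log Y_{m_i}\le\frac{\log C}{1-\gamma}+C'\big((1+2\delta)\gamma\big)^im.
\]
The last term tends to zero as $i\to\infty$, by \eqref{delta}. Hence $\sup_mY_m<\infty$, and $\sum_jD_j<\infty$ by \eqref{Y}.

\smallskip\noindent\emph{Step 3: the flux vanishes.} Now $\sum_{j\in I_m}D_j\to0$ as $m\to\infty$. So the right-hand side of \eqref{window} tends to zero, and $\liminf_k\Phi_k=0$. Lemma~\ref{close} completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor}}
By Theorem~\ref{main}, a very weak solution with \eqref{H} is a Leray--Hopf solution. The first assertion of (1) then follows from the weak--strong uniqueness theorem recalled at \eqref{LPS}.

For $n=3$, the function $p(q)$ is continuous and $p(q)<\frac{2q}{q-3}$ on $(3,\infty)$. So the set $\{3<q<\infty,\ p>p(q)\}$ is an open neighbourhood of the critical line without its endpoints. For these exponents, zero is the only solution in $L^p_tL^q_x$ with zero datum. This proves the second assertion.

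By \eqref{EE} and \eqref{LEE}, the solution is suitable, with $P\in L^{5/3}_{t,x}$ when $n=3$. Assertion (2) is thus the partial regularity theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}.

For $n=2$, the Leray solution belongs to $L^{p(q)}_tL^q_x$ by the Gagliardo--Nirenberg inequality, and it is the only solution in the energy class \cite{LP}. This gives (3).\qed

\subsection{Proof of Theorem~\ref{typeI}}
In this proof $C_0$ and $C_1$ depend only on $n$ and $\chi$. The Type~I bound means $\|u_j\|_{L^\infty_{t,x}}\le M2^j$. Hence
\begin{equation}\label{FD}
F_j\le MD_j.
\end{equation}
By \eqref{Y} and \eqref{YPhi},
\begin{equation}\label{hole}
\sum_{j=1}^kD_j\le C_0\|u_0\|_2^2+C_0M\sum_{j\ge0}2^{-|k-j|/3}D_j.
\end{equation}
Let $\mu\in(0,\frac1{12}]$, to be chosen below, and let $r$ be given by Proposition~\ref{almost}. For $m\ge1$ put
\[
w_j=\min\{1,2^{-2\mu(j-m)}\},\qquad W=\sum_{j\ge1}w_jD_j.
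\]
Proposition~\ref{almost} guarantees that $W<\infty$. The weights satisfy
\[
\sum_{k\ge\max\{j,m\}}w_k=\frac{w_j}{1-2^{-2\mu}},\qquad w_k\le2^{|k-j|/6}w_j.
\]
Multiply \eqref{hole} by $(1-2^{-2\mu})w_k$ and sum over $k\ge m$. Since $1-2^{-2\mu}\le2\mu$, we obtain
\[
W\le C_0\|u_0\|_2^2+C_1\mu M\,(W+D_0).
\]
Choose $\mu=\min\{\frac1{12},\frac1{2C_1M}\}$. Then $W\le2C_0\|u_0\|_2^2+D_0$ for every $m$. Letting $m\to\infty$ gives $\sum_jD_j<\infty$. By \eqref{FD}, $\Phi_k\to0$, and Lemma~\ref{close} applies.\qed

\section{Proofs of Propositions~\ref{almost} and \ref{sublinear}}\label{proofs}
Write $N(t)=\|u(t)\|_{q,\infty}$. When $q<4$ we also put $\kappa=1-\frac nq>0$. By \eqref{exponents}, $\kappa p=4-n$, and therefore
\begin{equation}\label{kappa}
\frac{4n}q-n=\kappa(p-4).
\end{equation}
By \eqref{bern}, the quantity $2^{-\kappa j}N(t)$ controls the local Reynolds number $2^{-j}\|u_j(t)\|_\infty$.

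\subsection{Proof of Proposition~\ref{almost} for $q<4$}
Choose $r\in(4,p)$ and $\varepsilon\in(0,1)$ such that
\begin{equation}\label{choice}
\kappa(p-r)+\varepsilon(r-4)\le\mu.
\end{equation}
Let $j\ge4$ and $v_j=u-S_{j-4}u$. Since $\Delta_j(S_{j-4}u\otimes S_{j-4}u)=0$,
\[
\Delta_j(u\otimes u)=\Delta_j\big(v_j\otimes u+S_{j-4}u\otimes v_j\big).
\]
The tensor in parentheses has norm $\lesssim N\|v_j\|_2$ in $L^{s,\infty}$, where $\frac1s=\frac12+\frac1q<1$. Also $\|u\otimes u\|_{q/2,\infty}\lesssim N^2$, and $1<\frac q2<2$. So \eqref{bern} and \eqref{kappa} give two bounds:
\begin{equation}\label{two}
\|\Delta_j(u\otimes u)\|_2^2\lesssim2^{2j(1-\kappa)}N^2\|v_j\|_2^2,\qquad
\|\Delta_j(u\otimes u)\|_2^2\lesssim2^{j\kappa(p-4)}N^4.
\end{equation}
Use the first when $N\le h_j:=2^{j(\kappa-\varepsilon)}$ and the second when $N>h_j$. By \eqref{choice},
\[
2^{j\kappa(p-4)}\int_{\{N>h_j\}}N^4\dd t\le2^{j\kappa(p-4)}h_j^{4-r}\int_0^TN^r\dd t\lesssim2^{\mu j}.
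\]
Thus \eqref{heat} with $\rho=2$ yields
\begin{equation}\label{boot}
E_j+D_j\lesssim2^{\mu j}+2^{(2-2\varepsilon)j}\|v_j\|_{L^2_{t,x}}^2.
\end{equation}

Since $u\in L^2_{t,x}$, this shows that $E_j+D_j\lesssim2^{\sigma j}$ with $\sigma=\max\{\mu,2-2\varepsilon\}<2$. Whenever such a bound holds with some $\sigma<2$, we have
\[
\|v_j\|_{L^2_{t,x}}\le\sum_{i>j-4}2^{-i}D_i^{1/2}\lesssim2^{(\frac\sigma2-1)j}.
\]
Then \eqref{boot} improves $\sigma$ to $\max\{\mu,\sigma-2\varepsilon\}$. After finitely many repetitions we reach $\sigma=\mu$.\qed

\subsection{Proof of Proposition~\ref{almost} for $q\ge4$}
Let $m\in(2,4)$, and let $\theta\in(0,1)$ be as in \eqref{interp}. By Bernstein's inequality and \eqref{interp},
\begin{equation}\label{prod}
\|\Delta_j(u\otimes u)\|_2\lesssim2^{j\eta_1}\|u\|_2^{2\theta}N^{2-2\theta},\qquad\eta_1=n\Big(\frac2m-\frac12\Big)>0.
\end{equation}
For $r<p$, put $\eta_2=\big|\frac{4(1-\theta)}r-1\big|$ and $\eta=\eta_1+\eta_2$. As $m\uparrow4$ and $r\uparrow p$,
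\[
2\theta\to\frac{q-4}{q-2}<1,\qquad4(1-\theta)\to p,\qquad\eta\to0.
\]
We may therefore fix $m$ and $r$ so that $2\theta<1$ and
\[
\sigma_*:=\frac{2\eta}{1-2\theta}<\frac\mu2.
\]
In particular $2\theta+2\eta<1$.

Suppose that $u\in L^{2/\sigma}_tL^2_x$ for some $\sigma\in(0,1]$. This is true for $\sigma=1$. Define $\rho\in[1,2]$ by $\frac2\rho-1=2\theta\sigma+\eta_2$. Then
\[
\frac1\rho\ge\theta\sigma+\frac{2-2\theta}r,
\]
so H\"older's inequality on $(0,T)$ shows that $\|u\|_2^{2\theta}N^{2-2\theta}\in L^\rho_t$. From \eqref{heat} and \eqref{prod},
\begin{equation}\label{step}
(E_j+D_j)^{1/2}\lesssim2^{j(2\theta\sigma+\eta)}.
\end{equation}
Let $\sigma'=2\theta\sigma+2\eta\in(0,1)$. Interpolating between $L^2_t$ and $L^\infty_t$,
\[
\|u_j\|_{L^{2/\sigma'}_tL^2_x}\le2^{-j\sigma'}(E_j+D_j)^{1/2}\lesssim2^{-j\eta}.
\]
This is summable in $j$, so $u\in L^{2/\sigma'}_tL^2_x$.

The iterates of the map $\sigma\mapsto\sigma'$ converge to $\sigma_*<\mu/2$. After finitely many steps the exponent $2\theta\sigma+\eta$ in \eqref{step} is less than $\mu/2$, as required.\qed

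\subsection{Proof of Proposition~\ref{sublinear} for $q<4$}
For any $q$, the layer-cake formula and \eqref{H} give
\begin{equation}\label{tail}
\int_{\{N>h\}}N^s\dd t\lesssim h^{s-p}\log^\beta(e+h),\qquad 0<s<p,\quad h>0.
\end{equation}
Now let $q<4$, and set
\[
\Gamma=(j+1)Z_j^{-1/(p-2)},\qquad h=\Gamma2^{\kappa j}.
\]
Since $Z_j\ge2^{-j}$, we have $\log(e+h)\lesssim j+1$.

If $N(t)\le h$, then $\|u_j\|_\infty\lesssim\Gamma2^j$ by \eqref{bern}, and hence
\[
2^j\|u_j\|_3^3\lesssim\Gamma4^j\|u_j\|_2^2.
\]
If $N(t)>h$, we use the pointwise inequality $2^j|u_j|^3\le\Gamma4^j|u_j|^2+\Gamma^{-1}|u_j|^4$. Together with \eqref{bern} and \eqref{kappa}, it gives
\[
2^j\|u_j\|_3^3\lesssim\Gamma4^j\|u_j\|_2^2+\Gamma^{-1}2^{j\kappa(p-4)}N^4.
\]
Integrate in time and apply \eqref{tail} with $s=4$ and $\beta=p-3$. The powers of $2^j$ cancel, and we obtain
\[
F_j\lesssim\Gamma D_j+\Gamma^{3-p}(j+1)^{p-3}\le2Z_j^{\frac{p-3}{p-2}}.
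\]
This is the claim, by \eqref{bc}.\qed

\subsection{Proof of Proposition~\ref{sublinear} for $q\ge4$}
Let $a=\frac{2(q-3)}{q-2}\in[1,2)$. Since $p=\frac{2q}{q-2}$,
\begin{equation}\label{a}
3-a=\frac p2,\qquad1-\frac a2=\frac1{q-2},\qquad a-1=\frac2p\cdot\frac{q-p}{q-2}=2c.
\end{equation}
Inequality \eqref{interp} with $m=3$ reads
\begin{equation}\label{L3}
\|u_j\|_3^3\lesssim\|u_j\|_2^a\,N^{p/2}.
\end{equation}
Define $G$ and $h$ by
\[
G=\Big(\frac{1+E_j}{Z_j}\Big)^{1/2},\qquad h^{p/2}=2^j(j+1)G.
\]
We have $Z_j\ge2^{-j}$, and $E_j\lesssim2^j$ by Proposition~\ref{almost}. So again $\log(e+h)\lesssim j+1$.

On $\{N>h\}$ we use \eqref{L3}, and \eqref{tail} with $s=p/2$ and $\beta\le1$:
\begin{equation}\label{high}
2^j\int_{\{N>h\}}\|u_j\|_3^3\dd t\lesssim2^jE_j^{a/2}h^{-p/2}(j+1)\le\frac{(1+E_j)^{a/2}}G.
\end{equation}

On $\{N\le h\}$, the layer-cake formula and \eqref{H} give
\[
\int_{\{N\le h\}}N^q\dd t\le q\int_0^hs^{q-1}\min\{T,\,As^{-p}\log^\beta(e+s)\}\dd s\lesssim h^{q-p}\log(e+h).
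\]
For $q>4$ this holds because $q>p$ and $\beta=1$. For $q=4$ we have $p=4$ and $\beta=0$, and the logarithm comes from integrating $1/s$. By \eqref{L3}, H\"older's inequality and \eqref{a},
\begin{align}
2^j\int_{\{N\le h\}}\|u_j\|_3^3\dd t
&\lesssim2^{j(1-a)}D_j^{a/2}\Big(\int_{\{N\le h\}}N^q\dd t\Big)^{\frac1{q-2}}\notag\\
&\lesssim2^{j(1-a)}D_j^{a/2}\big(2^j(j+1)G\big)^{a-1}(j+1)^{1-\frac a2}
\le Z_j^{a/2}G^{a-1}.\label{low}
\end{align}
By the choice of $G$, the right-hand sides of \eqref{high} and \eqref{low} are both equal to $Z_j^{1/2}(1+E_j)^c$. Adding the two estimates completes the proof.\qed

\end{document}
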